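\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\R{\mathcal R}
\def\Z{\mathcal Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\def\tensor{\mathbin{\bar\otimes}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{On Fang's Characterization of Complete Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\N\subseteq\M$ be von Neumann algebras on a Hilbert space $\H$.
For separable $\H$, Fang proved that $\N$ is completely singular in
$\M$ exactly when the identity is the only automorphism of $\N'$ that
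fixes $\M'$ pointwise. We give a short proof that needs neither
standard forms nor the comparison theory of projections, and that
works for every $\H$. As applications, we recover the complete
singularity of singular MASAs and of singular subfactors of type
${\rm II}_1$ factors, and we obtain Fang's two tensor product theorems
with countable decomposability of one algebra in place of separability
of both.
\end{abstract}

\section{Introduction}

Let $\N\subseteq\M$ be von Neumann algebras on a Hilbert space $\H$,
both containing $I$. A unitary operator $U$ \emph{normalizes} $\N$ if
$U\N U^*=\N$, and $\N$ is \emph{singular} in $\M$ if it contains every
unitary operator of $\M$ that normalizes it. The notion goes back to
Dixmier's work~\cite{Di1} on MASAs (maximal abelian subalgebras).
In~\cite{SSWW}, Sinclair, Smith, White and Wiggins showed that
singularity of MASAs in type ${\rm II}_1$ factors passes to tensor
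products. In~\cite{Fa}, Fang observed that this fails for general
subalgebras, and called $\N$ \emph{completely singular} in $\M$ when
all the inclusions $\N\tensor\B(\K)\subseteq\M\tensor\B(\K)$, with $\K$
a Hilbert space, are singular. His main theorem
\cite[Theorem 3.1]{Fa} says that, for separable $\H$, it is enough to
test $\K=l^2(\mathbb N)$, and that complete singularity is equivalent
to the triviality of the group
\[
\Aut_{\M'}(\N')=\{\theta\in\Aut(\N'):\ \theta(X)=X
\text{ for all }X\in\M'\}.
\]

The difficulty is to produce a normalizing unitary operator from
$\theta\in\Aut_{\M'}(\N')$. Fang first puts $\N'$ in standard form,
where $\theta$ is spatial by Haagerup's theorem~\cite{Ha}, which rests
on Tomita--Takesaki theory. He then identifies the resulting inclusion
with a corner of an amplification of $\N\subseteq\M$. Finally, he uses
the comparison theory of finite and properly infinite projections to
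show that this corner is still singular \cite[Lemma 2.3]{Fa}. Fang,
Smith and White \cite[Theorems 3.3 and 3.4]{FSW} later determined the
fixed point algebra of $\Aut_{\M'}(\N')$ for every countably
decomposable $\N$. Their proof takes the same route through the
standard form, and treats the corner by means of groupoid normalizers.

Fang's example $M_2(\mathbb C)\oplus\mathbb C\subseteq M_3(\mathbb C)$
suggests a more direct route. Here $\N'\cong\mathbb C^2$, and the flip
of $\N'$ is not spatial because it exchanges projections of ranks $2$
and $1$. After tensoring with the identity of $l^2(\mathbb N)$, both
ranks are infinite and the flip is spatial. In fact every automorphism
becomes spatial after amplification. Since amplifications are exactly
what the definition of complete singularity is about, there is no need
to pass to the standard form, and so no corner to deal with.

In section 2, we prove this fact about amplifications. It is classical,
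being a case of the theorem that quasi-equivalent representations have
equivalent multiples \cite[5.3.1]{Di2}. The two devices in its proof
are also familiar: uniqueness of the GNS representation, and the
absorption trick known as the Eilenberg swindle or Pe\l czy\'nski's
decomposition method. Our contribution is to notice that they suffice
for Fang's theorem. In section 3, we deduce that theorem, and remove
separability from the automorphism criterion. The proof is complete at
the end of Theorem~\ref{main}; the rest of section 3 and section 4
contain applications. We do not address Fang's question whether an
arbitrary tensor product of two completely singular inclusions is
completely singular; for partial answers see~\cite{FSW,FSWW}.

\section{On normalizers and amplifications}

\subsection{Normalizers in terms of commutants}

Write $\ad U(T)=UTU^*$. The commutants of $\M\tensor\B(\K)$ and
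$\N\tensor\B(\K)$ are $\M'\otimes I$ and $\N'\otimes I$. So the double
commutant theorem gives, for a unitary operator $U$ on $\H\otimes\K$:
\begin{enumerate}
\item[(a)] $U\in\M\tensor\B(\K)$ if and only if $\ad U$ fixes
$\M'\otimes I$ pointwise;
\item[(b)] $U$ normalizes $\N\tensor\B(\K)$ if and only if $\ad U$ maps
$\N'\otimes I$ onto itself;
\item[(c)] $U\in\N\tensor\B(\K)$ if and only if $\ad U$ fixes
$\N'\otimes I$ pointwise.
\end{enumerate}

\subsection{Amplified automorphisms are spatial}

We quote only the usual description of normal functionals
\cite[Theorem 7.1.12]{KR}: a positive functional on a von Neumann
algebra $\R\subseteq\B(\H)$ that preserves suprema of bounded
increasing nets has the form
$Y\mapsto\sum_{n=1}^\infty\langle Y\zeta_n,\zeta_n\rangle$, with
$\zeta_n\in\H$ and $\sum_n\|\zeta_n\|^2<\infty$. Square brackets denote
closed linear span.

\begin{Lemma}\label{spatial}
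Let $\R$ be a von Neumann algebra on
$\H=\bigoplus_{j\in J}[\R\xi_j]$, where $J$ is infinite and the
vectors $\xi_j$ are allowed to be zero. For each $\theta\in\Aut(\R)$
there is a unitary operator $U$ on $\H\otimes l^2(J)$ such that
\[
U(Y\otimes I)U^*=\theta(Y)\otimes I\qquad(Y\in\R).
\]
\end{Lemma}

\begin{proof}
For a representation $\rho$ of $\R$, let $J\rho$ be the direct sum of
copies of $\rho$ indexed by $J$, and let $\cong$ denote unitary
equivalence. As $J$ is infinite,
$J(J\rho)\cong J\rho\cong J\rho\oplus J\rho$. Put $\pi(Y)=Y\otimes I$
on $\H\otimes l^2(J)$, so that $J\pi\cong\pi$. We must show that
$\pi\circ\theta\cong\pi$.

Regard $\theta$ as a representation of $\R$ on $\H$. Being an order
isomorphism of $\R$, it preserves suprema. So for each $j$ there is a
vector $\eta_j\in\H\otimes l^2(J)$ with
\[
\langle\theta(Y)\xi_j,\xi_j\rangle=\langle\pi(Y)\eta_j,\eta_j\rangle
\qquad(Y\in\R).
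\]
Replacing $Y$ by $Y^*Y$ shows that $\theta(Y)\xi_j\mapsto\pi(Y)\eta_j$
extends to an isometry on $[\R\xi_j]$, which intertwines $\theta$ and
$\pi$. The direct sum of these isometries embeds $\theta$ in
$J\pi\cong\pi$. Thus $\pi\cong\theta\oplus\sigma$ for some
representation $\sigma$. Taking $J$ copies, and noting that
$J\theta\cong\pi\circ\theta$, we get
\begin{equation}\label{absorb}
\pi\ \cong\ J\theta\oplus J\sigma\ \cong\
J\theta\oplus J\theta\oplus J\sigma\ \cong\ (\pi\circ\theta)\oplus\pi.
\end{equation}
The same holds for $\theta^{-1}$, that is,
$\pi\cong(\pi\circ\theta^{-1})\oplus\pi$. Composing with $\theta$ gives
$\pi\circ\theta\cong\pi\oplus(\pi\circ\theta)$, and the right side is
equivalent to $\pi$ by~\eqref{absorb}.
\end{proof}

\section{The characterization theorem}

Recall that $\N$ is \emph{countably decomposable} if every orthogonal
family of non-zero projections in $\N$ is countable. This is automatic
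when $\H$ is separable, so the next theorem contains
\cite[Theorem 3.1]{Fa}.

\begin{Theorem}\label{main}
For von Neumann algebras $\N\subseteq\M$ on a Hilbert space $\H$,
consider the conditions:
\begin{enumerate}
\item the inclusion $\N\subseteq\M$ is completely singular;
\item the inclusion
$\N\tensor\B(l^2(\mathbb N))\subseteq\M\tensor\B(l^2(\mathbb N))$ is
singular;
\item $\Aut_{\M'}(\N')=\{\mathrm{id}\}$.
\end{enumerate}
Conditions 1 and 3 are equivalent. If $\N$ is countably decomposable,
all three are equivalent.
\end{Theorem}

\begin{proof}
``$3\Rightarrow1$'' (as in~\cite{Fa}). Let $U\in\M\tensor\B(\K)$
normalize $\N\tensor\B(\K)$. By (a) and (b), $\ad U$ restricts to an
automorphism of $\N'\otimes I$ that fixes $\M'\otimes I$ pointwise. It
is the identity by 3, so $U\in\N\tensor\B(\K)$ by (c).

``$1\Rightarrow2$'' holds by definition.

``$1\Rightarrow3$'' and ``$2\Rightarrow3$''. A maximal orthogonal
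family of cyclic subspaces for $\N'$ gives a decomposition
$\H=\bigoplus_{j\in J}[\N'\xi_j]$. Adding zero vectors if necessary,
we take $J$ infinite. The projections onto the summands lie in $\N$,
so if $\N$ is countably decomposable we may take $J=\mathbb N$. Under
either hypothesis, then, $\N\tensor\B(l^2(J))$ is singular in
$\M\tensor\B(l^2(J))$.

Given $\theta\in\Aut_{\M'}(\N')$, let $U$ be as in Lemma~\ref{spatial}
for $\R=\N'$. By (a) and (b), $U$ lies in $\M\tensor\B(l^2(J))$ and
normalizes $\N\tensor\B(l^2(J))$. Hence $U\in\N\tensor\B(l^2(J))$, and
$\theta=\mathrm{id}$ by (c).
\end{proof}

\begin{Remark}
The extra hypothesis for condition 2 cannot be omitted. Let $\H_0$ be
non-separable, $\M=\B(\H_0\oplus\mathbb C)$ and
$\N=\B(\H_0)\oplus\mathbb C$. The flip of $\N'\cong\mathbb C^2$
violates 3. But the two minimal central projections of
$\N\tensor\B(l^2(\mathbb N))$ have ranges of different dimensions, so
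every normalizing unitary operator commutes with them, and 2 holds.
\end{Remark}

The next result contains \cite[Corollaries 2.5 and 2.6]{Fa}. Its proof
adapts the maximality argument of \cite[Lemma 2.1]{Fa}.

\begin{Proposition}\label{examples}
Suppose $\N$ is singular in $\M$. If $\N$ is abelian, or if $\N$ is a
factor and $\M$ is finite, then the inclusion is completely singular.
\end{Proposition}

\begin{proof}
Fix $\theta\in\Aut_{\M'}(\N')$ and let
\[
\mathcal T=\{T\in\B(\H):\ TY=\theta(Y)T\text{ for all }Y\in\N'\}.
\]
This is a weakly closed $\N$-bimodule contained in $\M$. If
$T\in\mathcal T$, then $T^*T,TT^*\in\N$, and the partial isometry in
the polar decomposition of $T$ lies in $\mathcal T$. By Zorn's lemma,
$\mathcal T$ contains a partial isometry $W$ with no proper extension
to a partial isometry in $\mathcal T$. Put $E=I-W^*W$ and $F=I-WW^*$.
Then $F\mathcal TE=\{0\}$, since the polar part of a non-zero element
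could be added to $W$.

The unitary operator $U$ of Lemma~\ref{spatial} has matrix entries in
$\mathcal T$, so $(F\otimes I)U(XE\otimes I)=0$ for all $X\in\N$. Let
$C\in\N\cap\N'$ be the projection onto $[\N E\H]$. Then
$0=(F\otimes I)U(C\otimes I)=(F\theta(C)\otimes I)U$, so
$F\theta(C)=0$.

If $\N$ is a factor, then $C$ is $0$ or $I$, so $E=0$ or $F=0$; when
$\M$ is finite, both vanish. If $\N$ is abelian, then $E,F\in\N'$ and
$C=E$. From $\theta(E)W=WE=0$ and $W\theta^{-1}(F)=FW=0$ we get
$\theta(E)\leq F$ and $\theta^{-1}(F)\leq E$. Hence
$\theta(E)=F=F\theta(C)=0$. In both cases $W$ is a unitary operator in
$\M$ that implements $\theta$, and so normalizes $\N$. Therefore
$W\in\N$ and $\theta=\mathrm{id}$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Complete singularity in tensor products}

\subsection{}

For $\M$ with separable predual, the following lemma is
\cite[Lemma 4.1]{Fa}, proved there by a direct integral argument
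modelled on \cite[Lemma 6.6]{SZ}. We use essential values instead.

\begin{Lemma}\label{abelian}
Let $\N$ be singular in a countably decomposable von Neumann algebra
$\M$, and let $\A=L^\infty(\mu)$ for a probability measure $\mu$. Then
$\N\tensor\A$ is singular in $\M\tensor\A$.
\end{Lemma}

\begin{proof}
Represent $\M$ on $\H$ with a separating vector $\xi$, so that
$[\M'\xi]=\H$. Let $U\in\M\tensor\A$ normalize $\N\tensor\A$. View
$f=U(\xi\otimes1)$ and $g=U^*(\xi\otimes1)$ as separably valued
functions in $L^2(\mu;\H)$, and let $S\subseteq\H\oplus\H$ be the
essential range of $(f,g)$.

Fix $(\eta,\zeta)\in S$. Let $h_n$ be the indicator function,
normalized in $L^2(\mu)$, of the set where $(f,g)$ is within $1/n$ of
$(\eta,\zeta)$. Define isometries $R_n\gamma=\gamma\otimes h_n$ for
$\gamma\in\H$. The map $T\mapsto R_n^*TR_n$ sends $\M\tensor\A$ into
$\M$ and $\N\tensor\A$ into $\N$. Since $U$ commutes with
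$I\otimes\A$, we have $UR_n\xi=h_nf$ and $U^*R_n\xi=h_ng$, so
\[
\|UR_n\xi-R_n\eta\|\leq1/n,\qquad\|U^*R_n\xi-R_n\zeta\|\leq1/n.
\]
A weak-operator cluster point $V\in\M$ of $(R_n^*UR_n)$ therefore
satisfies $V\xi=\eta$ and $V^*\xi=\zeta$. The bounded sequences
$UR_n-R_nV$ and $U^*R_n-R_nV^*$ tend to $0$ on $\xi$, hence on
$\M'\xi$, hence strongly. So $V$ and $V^*$ are isometries, and for
$X\in\N$ we have the weak-operator limits
\begin{align*}
V^*XV&=\lim_nR_n^*U^*(X\otimes I)UR_n\in\N,\\
VXV^*&=\lim_nR_n^*U(X\otimes I)U^*R_n\in\N.
\end{align*}
By singularity, $V\in\N$. Thus $\eta=V\xi$ with $V$ unitary in $\N$.

Off a null set, $(f,g)$ is a uniform limit of countably valued
measurable functions with values in $S$. So there are unitary
operators $U_k\in\N\tensor\A$ with
$U_k(\xi\otimes1)\to U(\xi\otimes1)$. Since $\xi\otimes1$ is cyclic
for $\M'\tensor\A$, $U_k\to U$ strongly, and $U\in\N\tensor\A$.
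\end{proof}

\subsection{}

We now use Tomita's theorem $(\R_1\tensor\R_2)'=\R_1'\tensor\R_2'$
\cite[Theorem 11.2.16]{KR}, and its consequence that the intersection
of two tensor products is the tensor product of the intersections.
The two intersections below are the ones Fang uses for the separable
case \cite[Theorems 4.3 and 4.4]{Fa}.

\begin{Theorem}\label{tensor}
Let $\N_i\subseteq\M_i$, $i=1,2$, be completely singular inclusions,
with $\M_1$ countably decomposable. Suppose that $\N_2=\M_2$ or that
$\N_1$ is a factor. Then $\N_1\tensor\N_2\subseteq\M_1\tensor\M_2$ is
completely singular.
\end{Theorem}

\begin{proof}
The hypotheses persist when the second inclusion is tensored with
$\B(\K)$, so it suffices to prove singularity. Let $\M_i$ act on
$\H_i$, and let $U\in\M_1\tensor\M_2$ normalize $\N_1\tensor\N_2$.

First, $U\in\B(\H_1)\tensor\N_2$. This is clear if $\N_2=\M_2$. If
$\N_1$ is a factor, then $\N_1'\cap\M_1=\mathbb CI$, because the
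unitary operators of this algebra normalize $\N_1$. So $U$ normalizes
\[
(\N_1'\tensor\N_2')\cap(\M_1\tensor\B(\H_2))=I\otimes\N_2',
\]
and hence its commutant $\B(\H_1)\tensor\N_2$, which is singular in
$\B(\H_1)\tensor\M_2$.

Let $\Z$ be the center of $\N_2$. It follows that $U$ commutes with
$\M_1'\tensor\Z$ and normalizes
\[
(\N_1'\tensor\N_2')\cap(\B(\H_1)\tensor\N_2)=\N_1'\tensor\Z.
\]
Write $\Z$ as a direct sum of algebras $\A\cong L^\infty(\mu)$, with
$\mu$ a probability measure. For each summand, $\ad U$ restricts to an
automorphism of $\N_1'\tensor\A$ that fixes $\M_1'\tensor\A$ pointwise.
On $\H_1\otimes L^2(\mu)$, these are the commutants of the countably
decomposable algebras $\N_1\tensor\A\subseteq\M_1\tensor\A$. This
inclusion satisfies condition 2 of Theorem~\ref{main}, by
Lemma~\ref{abelian} applied to
$\N_1\tensor\B(l^2(\mathbb N))\subseteq\M_1\tensor\B(l^2(\mathbb N))$.
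So each restriction is the identity. Hence $U$ commutes with
$\N_1'\otimes I$ as well as with $I\otimes\N_2'$, and
$U\in\N_1\tensor\N_2$.
\end{proof}

Type ${\rm II}_1$ factors are countably decomposable. So
Proposition~\ref{examples} and Theorem~\ref{tensor} give
\cite[Corollary 4.5]{Fa}, with no separability assumption on either
algebra.

\begin{Corollary}
The tensor product of a singular inclusion of factors
$\N_1\subseteq\M_1$, where $\M_1$ is of type ${\rm II}_1$, with any
completely singular inclusion is completely singular.
\end{Corollary}

\end{document}
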